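\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\mathsf d}
\newcommand{\ol}{\overline}
\newcommand{\brho}{\bar\rho}
\newcommand{\baru}{\bar u}

\title[Vanishing capillarity for Korteweg fluids]{Vanishing capillarity for Korteweg fluids with non-monotone pressure}
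\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish the limit of vanishing capillarity for Korteweg fluids with non-monotone pressure in two and three space dimensions. For the Navier-Stokes-Korteweg system with constant coefficients, we prove that global weak solutions converge strongly, up to subsequences, to weak solutions of the compressible Navier-Stokes equations, and that the capillary energy disappears. The data are arbitrarily large, the limiting density may be discontinuous, and the time interval is arbitrary. The pressure is unrestricted on a compact range of densities and has barriers outside that range. For the Euler-Korteweg system we derive a relative energy estimate that is uniform in the capillarity inside the coexistence region. It shows that fine liquid-vapor mixtures follow the Euler equations with the pressure given by Maxwell's equal area rule. When the vapor density is positive, this second result assumes absence of vacuum and bounded vorticity.
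\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the behavior as $\eps\to0$ of the system
\begin{equation}\label{kort}
\begin{aligned}
\rho_t+\div(\rho u)&=0\\
(\rho u)_t+\div(\rho u\otimes u)&=\div\sigma[u]-\rho\nabla\frac{\delta\cE_\eps}{\delta\rho}
\end{aligned}
\qquad x\in\T^d,\ t>0,
\end{equation}
for the density $\rho$ and the velocity $u$ of a capillary fluid. The viscous stress is $\sigma[u]=\lambda(\div u)\I+\mu(\nabla u+\nabla u^T)$, and the potential energy is
\begin{equation}\label{energy}
\cE_\eps(\rho)=\int h(\rho)+\frac{\eps^2}{2}\kappa(\rho)|\nabla\rho|^2\,dx .
\end{equation}
For a fluid with a liquid and a vapor phase, $h$ is not convex, the pressure $p=\rho h'-h$ is not monotone, and $\eps$ is the thickness of the interfaces.

Giesselmann, Lattanzio and Tzavaras \cite{GLT} developed a relative energy theory for \eqref{kort}. They showed that for fixed $\eps$ the gradient term makes up for the lack of convexity of $h$; see also \cite{GT}. Their constants grow at least like $\exp(\eps^{-2})$, and they observe that the sharp interface limit $\eps\to0$ is therefore beyond the reach of their estimates. We treat this limit, first with and then without viscosity. The two cases lead to different equations of state.

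The first part concerns the Navier-Stokes-Korteweg (NSK) system with constant coefficients,
\begin{equation}\label{NSK}
\begin{aligned}
\rho_t+\div(\rho u)&=0\\
(\rho u)_t+\div(\rho u\otimes u)+\nabla p(\rho)&=\div\sigma[u]+\eps^2\rho\nabla\Delta\rho .
\end{aligned}
\end{equation}
The pressure may be any smooth function on a compact range of positive densities. Outside that range it is taken to blow up at two densities $0<a<b$. Our main result, Theorem \ref{thm:visc}, applies to all initial data of bounded energy whose densities converge strongly. Along a subsequence, and on any finite time interval:
\begin{itemize}
\item[(i)] the density, the velocity and the pressure converge strongly, and the limit is a weak solution of the compressible Navier-Stokes equations with the same non-monotone pressure;
\item[(ii)] the capillary energy $\eps^2|\nabla\rho|^2$ tends to zero in $L^1$.
\end{itemize}
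No smallness is required, and nothing is assumed about the regularity of the limit or of its interfaces.

To our knowledge, in several dimensions this limit was known for \eqref{NSK} only for smooth solutions, with small data or on short time intervals; see Bian, Yao and Zhu \cite{BYZ}. In one dimension there are large data results by Burtea and Haspot \cite{BH} and by Ling, Wen and Zhao \cite{LWZ}. For fixed $\eps$, global weak solutions are available for degenerate viscosities \cite{BDL,AS}. For constant viscosities we refer to \cite{Has} and to the discussion in \cite{OW}. We construct the solutions needed here.

Two mechanisms could obstruct the limit. The flow can steepen density gradients until the Korteweg stress is of order one, and the decreasing branch of $p$ amplifies oscillations of the density. Each of the two defects is a source for the other. We control them together by a relative energy between the sequence and its own weak limit, in three steps. The multiplier $\nabla\log\rho$, familiar from \cite{BDL}, bounds the Korteweg stress in $L^2$ uniformly in $\eps$. Averaging the density over a small fraction of the length $\eps$ then produces a stress that is transported by the flow. Finally, a tensorial form of Lions' effective viscous flux identity \cite{Lio} shows that the fluctuations of this stress dissipate energy. In this way we avoid a local balance of kinetic energy, which is not available for weak solutions. The idea of propagating defects along the flow comes from \cite{Lio,LM}. Non-monotone pressures without capillarity were treated in \cite{Fei,BJ}, and singular pressures in \cite{FZ}.

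The second part concerns the Euler-Korteweg system, that is \eqref{kort} with $\sigma=0$, possibly coupled to a Poisson equation. For convex $h$ its solutions approach smooth solutions of the Euler equations \cite{GT,AV,AC}. Where $p'<0$ the Euler equations are ill-posed. In statics the remedy is Maxwell's rule \cite{CGS}: $h$ is replaced by its convex envelope, so that the pressure equals a constant $p_*$ between two densities $\rho_1<\rho_2$. It is not evident that the rule survives in dynamics, since moving phase boundaries do not connect the Maxwell states \cite{Sle,Ben}. Theorem \ref{thm:max} shows that it does survive for fine mixtures. Every smooth solution of the Euler equations with Maxwell's pressure and with density in $(\rho_1,\rho_2)$ is stable, uniformly in $\eps$, among
\begin{itemize}
\item[(a)] Euler-Korteweg flows with bounded vorticity and without vacuum, if $\rho_1>0$;
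\item[(b)] all dissipative weak solutions, if $\rho_1=0$.
\end{itemize}
Case (b) includes the cubic-quintic Schr\"odinger equation. The closest result we know is that of Bellettini, Bertini, Mariani and Novaga \cite{BBMN} for a gradient flow, the one-dimensional Cahn-Hilliard equation.

The difficulty in the second part is that the relative stress of \cite{GLT} is now linear in the distance to the wells, while the relative energy is quadratic. We remove the linear term by testing both the momentum equation and the velocity equation with $\nabla\Delta^{-1}(\rho-\brho)$, where $\brho$ is the limiting density. This is a quantitative form of compensated compactness \cite{Tar}. It uses the Lipschitz truncation of \cite{AF} and loses a logarithm, as in \cite{Yud}.

We do not obtain a rate in Theorem \ref{thm:visc}, and we do not treat \eqref{NSK} with vacuum or let the viscosity vanish together with $\eps$. The bounds in (a) are hypotheses on the solutions.

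The article is organized as follows. Section \ref{sec:est} contains the uniform estimates for \eqref{NSK}, and Section \ref{sec:visc} the passage to the limit. Section \ref{sec:max}, which is independent of these, is devoted to Maxwell's rule. The weak solutions of \eqref{NSK} are constructed in Appendix \ref{app}.

Throughout, $\T^d$ has unit volume, $Q=(0,T)\times\T^d$ and $0<\eps\le1$. We write $(\nabla u)_{ij}=\del_ju_i$ and $(\div B)_i=\del_jB_{ij}$. Inverses of elliptic operators act on the mean-free part of a function. We use the Calder\'on-Zygmund estimates and their consequence
\begin{equation}\label{exp}
\int_{\T^d}\exp\big(c\,|\nabla^2\Delta^{-1}f|\big)\,dx\le C\qquad\text{if }\|f\|_{L^\infty}\le M,\quad c=c(M)>0 .
\end{equation}

\section{Uniform estimates for the Navier-Stokes-Korteweg system}\label{sec:est}

\subsection{Assumptions and weak solutions}
In Sections \ref{sec:est} and \ref{sec:visc} we take $d\in\{2,3\}$, $\mu>0$ and $\lambda+\frac2d\mu\ge0$. We set $\cL u=\div\sigma[u]$ and $\nu=\lambda+2\mu\ge\mu$, and $\|\cdot\|_s$ denotes the norm of $L^s(Q)$. The capillary force is the divergence of
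\begin{equation}\label{K}
\begin{aligned}
K[\rho]&=\eps^2\big(\rho\Delta\rho+\tfrac12|\nabla\rho|^2\big)\I-\eps^2\nabla\rho\otimes\nabla\rho=\tfrac{\eps^2}{2}\Delta(\rho^2)\,\I-H[\rho],\\
H[\rho]&=\eps^2\big(\nabla\rho\otimes\nabla\rho+\tfrac12|\nabla\rho|^2\I\big).
\end{aligned}
\end{equation}

\begin{assumption}[Density barriers]\label{ass:B}
Let $0<a<b<\infty$ and $\sd(\rho)=\min\{\rho-a,b-\rho\}$. The function $h$ belongs to $C^3(a,b)$, and for some $k>4$ and $C>0$,
\[
C^{-1}\sd^{-k-2}-C\le h''\le C\sd^{-k-2}.
\]
\end{assumption}

This places no restriction on the shape of $h$ on compact subsets of $(a,b)$. Near the endpoints $h$ is comparable to $\sd^{-k}$, while $|h'|$ and $|p|$ are comparable to $\sd^{-k-1}$. The pressure is negative near $a$ and positive near $b$, and $p'=\rho h''$ is bounded below.

\begin{definition}
A weak solution of \eqref{NSK} is a pair
\[
\rho\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),
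\]
with $a<\rho<b$ a.e.\ and $p(\rho)\in L^s(Q)$ for some $s>1$, which satisfies \eqref{NSK} and the initial conditions in the sense of distributions, and for a.e.\ $t$ the energy inequality
\begin{equation}\label{EI}
\int\Big(\tfrac12\rho|u|^2+h(\rho)+\tfrac{\eps^2}{2}|\nabla\rho|^2\Big)dx\,\Big|_0^t+\int_0^t\!\!\int\sigma[u]:\nabla u\,dx\,dt'\le0 .
\end{equation}
\end{definition}

\begin{proposition}[Existence]\label{prop:ex}
Let Assumption \ref{ass:B} hold. For all initial data with $a<\rho_0<b$ a.e.\ and energy at most $E_0$ there is a global weak solution such that, for every $T$,
\begin{equation}\label{H2}
\|\eps^2\Delta\rho\|_2\le C(T,E_0),
\end{equation}
with a constant independent of $\eps$. Every smooth solution with $a<\rho<b$ satisfies \eqref{H2} as well.
\end{proposition}

The proof is given in Appendix \ref{app}. An integration by parts yields
\begin{equation}\label{GN}
\|\nabla f\|_{L^4}^2\le C\|f\|_{L^\infty}\|\Delta f\|_{L^2},
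\end{equation}
on $\T^d$ and hence on $Q$. Therefore \eqref{EI} and \eqref{H2} give, uniformly in $\eps$,
\begin{equation}\label{bounds}
\|u\|_{L^\infty L^2\cap L^2H^1}+\|u\|_{10/3}+\|\sd(\rho)^{-k}\|_{L^\infty L^1}+\|\eps\nabla\rho\|_4+\|K[\rho]\|_2\le C .
\end{equation}

\subsection{Integrability of the pressure}

\begin{lemma}[Pressure estimate]\label{lem:p}
Weak solutions with initial energy at most $E_0$ that obey \eqref{H2} satisfy $\|p(\rho)\|_{s_0}\le C$, where $s_0=\frac{k+2}{k+1}$ and $C$ is independent of $\eps$.
\end{lemma}

\begin{proof}
If $\beta$ is Lipschitz on $[a,b]$, then $\beta=\beta(\rho)$ satisfies $\beta_t+\div(\beta u)=(\beta-\rho\beta')\div u$. Testing the momentum equation with $\nabla\Delta^{-1}\beta$, we find
\begin{equation}\label{bog}
\Big|\iint_Qp(\rho)\Big(\beta-\int\beta\,dx\Big)\Big|\le C\big(\|\beta(\rho)\|_{L^\infty L^{5/2}}+\|\beta'(\rho)\|_{L^\infty L^2}\big).
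\end{equation}
Indeed, $\sigma[u]$ and $K[\rho]$ are bounded in $L^2$, and the two terms quadratic in $u$ are controlled by $\|u\|_{10/3}^2\|\beta\|_{5/2}$. For the term containing $\beta'$, note that $\nabla\Delta^{-1}$ maps $L^1$ into $L^{6/5}$ and that $\rho u$ is bounded in $L^2L^6$.

By Jensen's inequality, the mean $\rho_m$ of $\rho$ lies in a compact subset of $(a,b)$ determined by $E_0$. Thus $p(\rho)(\rho-\rho_m)\ge c|p(\rho)|-C$, and the choice $\beta=\rho$ bounds $p$ in $L^1$. Next let $\beta$ be the truncation of $(b-\rho)^{-1}-(\rho-a)^{-1}$ at the levels $\pm n$. Since $k>4$, the right side of \eqref{bog} and the mean of $\beta$ are bounded independently of $n$. Moreover $p\beta\ge-C$. Fatou's lemma gives $\iint\sd^{-k-2}\le C$.
\end{proof}

\section{Vanishing capillarity for viscous flows}\label{sec:visc}

Let $(\rho_\eps,u_\eps)$, $\eps\to0$, be weak solutions that obey \eqref{H2}. Assume that their initial energies are bounded and that
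\begin{equation}\label{data}
\rho_{0,\eps}\to\rho_0\ \text{ in }L^1(\T^d),\qquad u_{0,\eps}\rightharpoonup u_0\ \text{ in }L^2(\T^d).
\end{equation}
We denote by $\ol f$ the weak limit in $L^1(Q)$ of a sequence $f_\eps$, and we put $\tilde f_\eps=f_\eps-\ol f$. Under a bar every quantity carries the index $\eps$. Only countably many such sequences occur, each bounded in some $L^s$ with $s>1$, and we pass to a subsequence along which all of them converge weakly. The limits of $\rho_\eps$ and $u_\eps$ are called $\rho$ and $u$. By convexity $\sd(\rho)^{-k}\in L^1(Q)$.

By the equations and Lemma \ref{lem:p}, $\rho_\eps$ and $m_\eps=\rho_\eps u_\eps$ converge strongly in $L^2(0,T;H^{-1})$. Hence $\ol m=\rho u$ and $\iint\rho_\eps|u_\eps-u|^2\to0$. Since $\rho_\eps\ge a$, it follows from \eqref{bounds} that
\begin{equation}\label{ustrong}
u_\eps\to u\quad\text{in }L^3(Q).
\end{equation}
Our aim is to show that the two defects
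\[
V=\ol{\tilde\rho^{\,2}},\qquad \ol e,\quad\text{where }e_\eps=\tfrac{\eps^2}{2}|\nabla\rho_\eps|^2,
\]
both vanish.

\subsection{A tensorial effective viscous flux}
For matrix fields $B$ define
\[
\cG B=(-\cL)^{-1}\div B,\qquad \cA B=-\nabla\cG B,\qquad \cR B=\Delta^{-1}\div\div B .
\]
With $\theta=\xi/|\xi|$, the symbol of $\cA$ is $B\mapsto(M_\theta B\theta)\otimes\theta$, where $M_\theta=\mu^{-1}(\I-\theta\otimes\theta)+\nu^{-1}\theta\otimes\theta$. Thus $\cA$ is self-adjoint on $L^2$, and
\begin{equation}\label{Aprop}
0\le\mu\cA^2\le\cA,\qquad \operatorname{tr}\cA B=\nu^{-1}\cR B,\qquad \cR(f\I)=f-\int f\,dx .
\end{equation}

We call a sequence $B_\eps$ \emph{transported} if it is bounded in $L^\infty(Q)$ and
\[
F_\eps=\del_tB_\eps+\del_j(B_\eps u_\eps^j)
\]
is bounded in $L^2(Q)$. Lipschitz functions of $\rho_\eps$ are transported. For a transported sequence, $\tilde B_\eps(t)\rightharpoonup0$ in every $L^s(\T^d)$, $s<\infty$, uniformly in $t$. Consequently $\cG\tilde B_\eps\to0$ uniformly on $Q$. Moreover, if $\psi$ is smooth and $\mathcal T$ is a Fourier multiplier with a smooth symbol homogeneous of degree zero, then
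\begin{equation}\label{comm}
[\psi,\mathcal T]\tilde B_\eps\to0\quad\text{in }L^2(Q),
\end{equation}
because the commutator is compact on $L^2(\T^d)$. By density, \eqref{comm} holds for all $\psi\in L^3(Q)$.

\begin{lemma}[Effective viscous flux]\label{lem:flux}
If $B_\eps$ is a transported sequence of matrix fields and $K_\eps=K[\rho_\eps]$, then
\[
\ol{\tilde B:\nabla u}=-\,\ol{\cA\tilde B:(K-p\I)} .
\]
\end{lemma}

\begin{proof}
We test the momentum equation with $\psi\,\cG\tilde B_\eps$, where $\psi\in C_c^\infty(Q)$. Up to terms that tend to zero, the inertial terms equal
\[
\iint\psi\,m_\eps\cdot\Big(u_\eps^j\del_j\cG\tilde B_\eps-\del_j\cG\big(B_\eps u_\eps^j-\ol Bu^j\big)\Big)+\iint\cG^*(\psi m_\eps):\tilde F_\eps .
\]
By \eqref{ustrong}, the bracket differs from $[u^j,\del_j\cG]\tilde B_\eps$ by a null sequence in $L^2$. Hence the first integral tends to zero by \eqref{comm}. So does the second, since $\cG^*(\psi m_\eps)$ converges strongly in $L^2$. It follows that
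\[
\iint\big(\sigma[u_\eps]+K_\eps-p(\rho_\eps)\I\big):\nabla(\psi\,\cG\tilde B_\eps)\to0 .
\]
Terms in which a derivative falls on $\psi$ tend to zero, by the uniform convergence of $\cG\tilde B_\eps$ or by \eqref{ustrong}. The viscous part may therefore be replaced by
\[
\iint\sigma[\psi u_\eps]:\nabla\cG\tilde B_\eps=-\iint\nabla(\psi u_\eps):\tilde B_\eps\to-\iint\psi\,\ol{\tilde B:\nabla u}.
\]
The remaining part converges to $-\iint\psi\,\ol{\cA\tilde B:(K-p\I)}$.
\end{proof}

\subsection{The coarse-grained Korteweg stress}
We have no bounds that make $K_\eps$ a transported sequence, so we approximate it by one. Let $\eta$ be a radial mollifier supported in the unit ball, and let $\delta\in\{1,\frac12,\frac13,\dots\}$. Set
\[
\rho_\eps^\delta=\eta_{\delta\eps}*\rho_\eps,\qquad K_\eps^\delta=K[\rho_\eps^\delta],\qquad H_\eps^\delta=H[\rho_\eps^\delta],\qquad e_\eps^\delta=\tfrac{\eps^2}{2}|\nabla\rho_\eps^\delta|^2,\qquad z_\eps^\delta=\eps^2\Delta\rho_\eps^\delta .
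\]
From \eqref{H2} and \eqref{bounds} we obtain, with $C$ independent of $\eps$ and $\delta$,
\begin{equation}\label{moll}
\|K_\eps^\delta\|_2+\|e_\eps^\delta\|_2\le C,\qquad \|\rho_\eps-\rho_\eps^\delta\|_4+\|\eps\nabla(\rho_\eps-\rho_\eps^\delta)\|_2\le C\delta .
\end{equation}

\begin{lemma}[Coarse graining]\label{lem:cg}
After passing to a subsequence, there are numbers $\omega(\delta)$, tending to zero with $\delta$, for which the following holds.
\begin{itemize}
\item[(a)] For fixed $\delta$, the sequence $K_\eps^\delta$ is transported and $\eps\nabla K_\eps^\delta$ is bounded in $L^\infty$.
\item[(b)] Let $f_\eps=f^0+f_\eps^1$, where $f^0\in L^4(Q)$ and $\|f_\eps^1\|_4+\eps\|\nabla f_\eps^1\|_2$ is bounded. Then
\[
\limsup_{\eps\to0}\Big|\iint f_\eps:(K_\eps-K_\eps^\delta)\Big|\le\omega(\delta)\limsup_{\eps\to0}\|f_\eps\|_2 .
\]
\item[(c)] There is a function $r_\delta$ with $\|r_\delta\|_1\le\omega(\delta)$ such that
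\[
\del_t\ol{e^\delta}+\div\big(\ol{e^\delta}\,u\big)=\ol{K^\delta:\nabla u}+r_\delta,\qquad \ol{e^\delta}\,\big|_{t=0}=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In this proof we omit the index $\eps$.

(a) Let $\chi\in C_c^\infty(\R^d)$, $\chi_\ell=\ell^{-d}\chi(\cdot/\ell)$ and $g=\chi_{\delta\eps}*\rho$. The continuity equation gives
\begin{equation}\label{Dg}
(g_t+u\cdot\nabla g)(x)=\int\nabla\chi_{\delta\eps}(y)\cdot\big(u(x)-u(x-y)\big)\rho(x-y)\,dy ,
\end{equation}
and the $L^2$ norm of the right side is at most $C_\chi\|\nabla u\|_2$. The entries of $K^\delta$ are polynomials in such functions $g$, with coefficients depending only on $\delta$. This proves (a).

(b) Consider the measures on $[0,\infty)$ obtained by placing, for each frequency $\xi$, the mass $\int_0^T|\eps^2\widehat{\Delta\rho}(t,\xi)|^2dt$ at the point $\eps|\xi|$. By \eqref{H2}, a subsequence converges weakly-$*$ to a finite measure $\mathfrak m$. Since $\hat\eta$ vanishes at infinity, dominated convergence gives
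\begin{equation}\label{zC}
\lim_{\eps\to0}\|z^\delta-z^{\delta'}\|_2^2=\int|\hat\eta(\delta s)-\hat\eta(\delta's)|^2\,d\mathfrak m(s)\to0\qquad\text{as }\delta,\delta'\to0 .
\end{equation}
For any function with $|f|\le b$ and any $\delta_0$,
\begin{equation}\label{equi}
\|fz^\delta\|_2\le C_{\delta_0}\|f\|_2+b\,\|z^\delta-z^{\delta_0}\|_2 .
\end{equation}
We apply \eqref{equi} and \eqref{GN} to $f=\rho^\delta-\rho^{\delta'}$. With \eqref{moll} and \eqref{zC} this yields
\begin{equation}\label{KC}
\limsup_{\eps\to0}\big(\|\rho^\delta z^\delta-\rho^{\delta'}z^{\delta'}\|_2+\|K^\delta-K^{\delta'}\|_2\big)\to0\qquad\text{as }\delta,\delta'\to0 .
\end{equation}
On the other hand, \eqref{bounds} and \eqref{moll} imply
\[
\|H[\rho]-H^{\delta'}\|_{4/3}+\big\|\eps\nabla\big(\rho^2-(\rho^{\delta'})^2\big)\big\|_2\le C\delta' .
\]
By \eqref{K}, therefore, $|\iint f:(K-K^{\delta'})|\le C\delta'(\|f\|_4+\eps\|\nabla f\|_2)$. We use this for $f_\eps^1$ and for smooth approximations of $f^0$. It shows that $\limsup_\eps|\iint f_\eps:(K-K^{\delta'})|$ tends to zero with $\delta'$. Now write $K-K^\delta=(K-K^{\delta'})+(K^{\delta'}-K^\delta)$, let $\delta'\to0$, and use \eqref{KC}.

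(c) By \eqref{Dg}, $\rho_t^\delta+\div(\rho^\delta u)=s=s_1+s_2$, where
\begin{align*}
s_1(x)&=\int\nabla\eta_{\delta\eps}(y)\cdot\big(u(x)-u(x-y)\big)\big(\rho(x-y)-\rho^\delta(x)\big)\,dy,\\
s_2&=\rho^\delta\,(\div u-\eta_{\delta\eps}*\div u).
\end{align*}
Both terms are bounded in $L^2$. Inserting this into $e_t^\delta=\eps^2\div(\rho_t^\delta\nabla\rho^\delta)-z^\delta\rho_t^\delta$, we obtain
\[
e_t^\delta+\div(e^\delta u)=K^\delta:\nabla u-z^\delta s+\eps^2\div\big((s-\rho^\delta\div u)\nabla\rho^\delta\big).
\]
For fixed $\delta$, the last term is the divergence of a field of size $O(\eps)$ in $L^2$. At $t=0$ we have $\eps\nabla\rho^\delta=\delta^{-1}(\nabla\eta)_{\delta\eps}*\rho_{0,\eps}$. This tends to zero in $L^2(\T^d)$, because the kernel has mean zero and $\rho_{0,\eps}$ converges strongly. Passing to the limit gives the equation in (c) with $r_\delta=-\ol{z^\delta s}$.

It remains to estimate $r_\delta$. First,
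\[
\|z^\delta s_1\|_1\le C\|\nabla u\|_2\sup_{|y|\le\delta\eps}\big\|\big(\rho(\cdot-y)-\rho^\delta\big)z^\delta\big\|_2\le C_{\delta_0}\delta+C\|z^\delta-z^{\delta_0}\|_2
\]
by \eqref{equi}. Next, let $\psi$ be smooth with $|\psi|\le1$, and put $f=\psi\rho^{\delta_0}z^{\delta_0}$. Then
\[
\Big|\iint\psi z^\delta s_2\Big|\le C\|\rho^\delta z^\delta-\rho^{\delta_0}z^{\delta_0}\|_2+C\|f-\eta_{\delta\eps}*f\|_2 ,
\]
and the last term is at most $C_{\delta_0}\delta\,(1+\eps\|\nabla\psi\|_\infty)$. After $\eps\to0$ these bounds no longer depend on $\psi$. Letting $\delta\to0$ and then $\delta_0\to0$, we conclude from \eqref{zC} and \eqref{KC} that $\|r_\delta\|_1\to0$.
\end{proof}

\subsection{The relative energy}
Fix $\Lambda\ge1$ with $p'+\Lambda\ge1$. For large $n$ define
\[
p_n=\max\{-n,\min\{p,n\}\},\qquad \pi_n(\xi)=p_n(\xi)+\Lambda\xi,\qquad h_n(\xi)=\xi\int_a^\xi\frac{\pi_n(s)}{s^2}\,ds .
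\]
The function $p-p_n$ is nondecreasing, and $\pi_n$ is Lipschitz with $\pi_n'\ge1$. Furthermore $\xi h_n'-h_n=\pi_n$ and $h_n''\ge1/b$. We measure the distance between the sequence and its weak limit by the bounded function
\begin{equation}\label{Y}
Y_\delta=\ol{e^\delta}+\ol{h_n}-h_n(\rho)\ \ge\ \ol{e^\delta}+\frac{V}{2b}.
\end{equation}
Here $\ol{h_n}$ is the weak limit of $h_n(\rho_\eps)$, and $n=n(\delta)\to\infty$ will be chosen below. Let $\Gamma(y)=y\log(2+1/y)$, with $\Gamma(0)=0$. In the rest of this section, $o(1)$ denotes a function whose norm in $L^1(Q)$ tends to zero with $\delta$.

\begin{lemma}[Rate of the relative energy]\label{lem:rate}
There is $F_\delta\in L^1(Q)$ such that
\[
\del_tY_\delta+\div(Y_\delta u)=F_\delta,\qquad Y_\delta|_{t=0}=0 .
\]
For every $\tau>0$ and all small $\delta$ there is $G_\delta\ge0$ with $\|G_\delta\|_1\le C_\tau$ such that
\[
F_\delta\le G_\delta\,\Gamma(Y_\delta)+o(1)\qquad\text{a.e.\ on }\{\sd(\rho)\ge\tau\}.
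\]
\end{lemma}

\begin{proof}
Both $\rho_\eps$ and $\rho$ are renormalized solutions of their continuity equations \cite{DL}. Put $B_\eps=K_\eps^\delta-\pi_n(\rho_\eps)\I$, which is a transported sequence. Lemma \ref{lem:cg}(c) and \eqref{data} give the equation for $Y_\delta$, with
\begin{equation}\label{F}
F_\delta=\ol{\tilde B:\nabla u}+\ol{K^\delta}:\nabla u-\big(\ol{\pi_n}-\pi_n(\rho)\big)\div u+r_\delta=:A_1+A_2+A_3+r_\delta .
\end{equation}
By \eqref{K} we have $\ol{K^\delta}=-\ol{H^\delta}$, and so
\begin{equation}\label{A2}
|A_2|\le C|\nabla u|\,Y_\delta .
\end{equation}

\emph{Estimate of $A_1$.} Define $\cD=\ol{\cA\tilde B:\tilde B}$ and $\Theta_\eps=\cR\tilde B_\eps$. We apply \eqref{Aprop} to $\psi\tilde B_\eps$ for smooth $\psi$ and use \eqref{comm}. This gives
\begin{equation}\label{Dcoer}
\ol{|\cA\tilde B|^2}+\ol{\Theta^2}\le C\cD\qquad\text{a.e.\ in }Q .
\end{equation}
Since $K-p\I=B+(K-K^\delta)-(p-p_n)\I+\Lambda\rho\I$, Lemma \ref{lem:flux} yields
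\begin{equation}\label{A1id}
A_1=-\cD-r+\frac1\nu\,\ol{\Theta\,(p-p_n)}-\frac\Lambda\nu\,\ol{\Theta\tilde\rho},\qquad r=\ol{\cA\tilde B:(K-K^\delta)} .
\end{equation}
The last term is bounded by $C\sqrt{\cD V}$.

Lemma \ref{lem:cg}(b) applies to $f_\eps=\psi\cA B_\eps-\psi\cA\ol B$. Together with \eqref{Dcoer} it gives
\[
\Big|\iint\psi r\Big|\le C\omega(\delta)\Big(\iint\psi^2\cD\Big)^{1/2}
\]
for smooth $\psi$, and hence for all bounded measurable $\psi$. Take $\psi=\operatorname{sign}r$ on the set $\{|r|>\cD/4\}$ and $\psi=0$ elsewhere. Then the integral of $|r|$ over that set is at most $C\omega(\delta)^2$. Thus $|r|\le\frac14\cD+o(1)$.

By \eqref{Aprop}, up to a function of $t$ that tends to zero uniformly as $\eps\to0$,
\begin{equation}\label{Theta}
\Theta_\eps=\cR\tilde K_\eps^\delta-\big(\pi_n(\rho_\eps)-\ol{\pi_n}\big).
\end{equation}
The functions $\pi_n$ and $p-p_n$ are nondecreasing, so their covariance with respect to the Young measure of $\rho_\eps$ is nonnegative. Hence
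\[
\ol{\Theta\,(p-p_n)}\le\ol{(\cR\tilde K^\delta)(p-p_n)} .
\]
Fix $1<s<s_0$. The $L^1$ norm of the right side is at most $C_\delta\sup_\eps\|(p-p_n)(\rho_\eps)\|_s$, which tends to zero as $n\to\infty$ by Lemma \ref{lem:p}. We choose $n(\delta)\ge1/\delta$ so that this bound is at most $\delta$. Then \eqref{A1id} becomes
\begin{equation}\label{A1}
A_1\le-\tfrac12\cD+CV+o(1).
\end{equation}

\emph{Estimate of $A_3$.} Let $\delta$ be so small that $p_n=p$ on $\{\sd\ge\tau/2\}$. If $\sd(\rho)\ge\tau$, then for all $\xi\in(a,b)$,
\[
|\pi_n(\xi)-\pi_n(\rho)-\pi_n'(\rho)(\xi-\rho)|\le C_\tau\big(\pi_n(\xi)-\pi_n(\rho)\big)(\xi-\rho).
\]
For $|\xi-\rho|\le\tau/2$ this follows from Taylor's formula and $\pi_n'\ge1$. For the other $\xi$ it follows from $|\pi_n(\xi)-\pi_n(\rho)|\ge|\xi-\rho|\ge\tau/2$. We take $\xi=\rho_\eps$, pass to the limit, and use \eqref{Theta}:
\begin{equation}\label{pdef}
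|\ol{\pi_n}-\pi_n(\rho)|\le C_\tau\,\ol{\tilde\rho\,\pi_n}\le C_\tau\Big(\ol{\tilde\rho\,\cR K^\delta}+C\sqrt{\cD V}\Big).
\end{equation}
By \eqref{K}, an integration by parts and \eqref{comm},
\begin{equation}\label{rhoK}
\ol{\tilde\rho\,\cR K^\delta}=-\,\ol{\eps^2\rho^\delta\,\nabla\rho\cdot\nabla\rho^\delta}-\ol{H^\delta:\nabla^2\Delta^{-1}\tilde\rho}\, .
\end{equation}
The first term on the right is at most $\frac b4\,\ol{|\eps\nabla(\rho-\rho^\delta)|^2}$. This function is bounded in $L^2$ and tends to zero in $L^1$, by \eqref{bounds} and \eqref{moll}. Its product with $|\div u|$ is therefore $o(1)$.

For the second term put $w_\eps=|\nabla^2\Delta^{-1}\tilde\rho_\eps|$, and let $c$ be the constant in \eqref{exp}. For every integer $N\ge1$ we have $w_\eps\le N+C\exp(-cN/8)\exp(cw_\eps/4)$. By the Cauchy-Schwarz inequality,
\[
\ol{e^\delta w}\le N\,\ol{e^\delta}+C\exp(-cN/8)\,\big(\ol{e^\delta}\big)^{1/2}J_\delta,\qquad J_\delta^2=\ol{e^\delta\exp(cw/2)} ,
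\]
and $\|J_\delta\|_2\le C$ by \eqref{exp} and \eqref{moll}. At each point with $Y_\delta>0$ we choose $N=\lceil\frac4c\log(2+1/Y_\delta)\rceil$. This gives $\ol{e^\delta w}\le C(1+J_\delta)\Gamma(Y_\delta)$, which also holds where $Y_\delta=0$. From \eqref{pdef} and \eqref{rhoK} we now obtain, on $\{\sd(\rho)\ge\tau\}$,
\begin{equation}\label{A3}
|A_3|\le\tfrac12\cD+C_\tau|\div u|^2V+C_\tau|\div u|\,(1+J_\delta)\,\Gamma(Y_\delta)+o(1).
\end{equation}
Adding \eqref{A2}, \eqref{A1} and \eqref{A3} proves the lemma with $G_\delta=C_\tau(1+|\nabla u|^2+J_\delta^2)$.
\end{proof}

\subsection{Convergence}

\begin{theorem}[Vanishing capillarity]\label{thm:visc}
Let $d\in\{2,3\}$, $\mu>0$, $\lambda+\frac2d\mu\ge0$ and $T>0$, and let $h$ satisfy Assumption \ref{ass:B}. Consider initial data of uniformly bounded energy that satisfy \eqref{data}. Let $(\rho_\eps,u_\eps)$ be the solutions of \eqref{NSK} given by Proposition \ref{prop:ex}, or any weak solutions that obey \eqref{H2}. Then, along a subsequence $\eps\to0$,
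\begin{gather*}
\rho_\eps\to\rho\ \text{ in }L^s(Q)\ \ (s<\infty),\qquad u_\eps\to u\ \text{ in }L^3(Q),\qquad p(\rho_\eps)\to p(\rho)\ \text{ in }L^1(Q),\\
\eps\nabla\rho_\eps\to0\ \text{ in }L^s(Q)\ \ (s<4),\qquad K[\rho_\eps]\rightharpoonup0\ \text{ in }L^2(Q).
\end{gather*}
The limit is a renormalized weak solution of
\begin{equation}\label{NS}
\rho_t+\div(\rho u)=0,\qquad(\rho u)_t+\div(\rho u\otimes u)+\nabla p(\rho)=\div\sigma[u]
\end{equation}
with initial data $(\rho_0,u_0)$. If the initial energies converge to $\int\frac12\rho_0|u_0|^2+h(\rho_0)\,dx$, the limit satisfies \eqref{EI} with $\eps=0$.
\end{theorem}

\begin{proof}
Let $0\le\chi\le1$ be a smooth function of the density, with $\chi=0$ where $\sd\le\tau$, $\chi=1$ where $\sd\ge2\tau$, and $|\chi'|\le C/\tau$. For $\alpha,M>0$ set
\[
\Psi(y)=1-\exp\Big(-\frac1M\int_0^y\frac{ds}{\alpha+\Gamma(s)}\Big).
\]
Then $\Psi(0)=0$, $0\le\Psi\le1$ and $0\le\Psi'\le M^{-1}(\alpha+\Gamma)^{-1}$. The functions $\rho$ and $Y_\delta$ are bounded and $u\in L^2H^1$. Hence the commutator lemma of \cite{DL} justifies the chain rule
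\[
\frac d{dt}\int\rho\chi(\rho)\Psi(Y_\delta)\,dx=\int\rho\chi(\rho)\Psi'(Y_\delta)\,(F_\delta-Y_\delta\div u)-\rho^2\chi'(\rho)\Psi(Y_\delta)\div u\,dx .
\]
The set $\{\sd(\rho)\le2\tau\}$ has measure at most $C\tau^k$, so the last term contributes at most $C\tau^{k/2-1}$ after integration in time. Lemma \ref{lem:rate} thus gives
\[
\iint_Q\chi(\rho)\Psi(Y_\delta)\le\frac{C_\tau}{M}+\frac{\|o(1)\|_1}{M\alpha}+C\tau^{k/2-1}.
\]
We insert the lower bound \eqref{Y} and let $\delta\to0$, noting that $\ol{e^\delta}\to\ol e$ in $L^1$ by \eqref{moll}. Next we let $\alpha\to0$. Since $1/\Gamma$ is not integrable at zero, $\Psi(y)\to1$ for every $y>0$. Therefore
\[
\big|\{\sd(\rho)\ge2\tau\}\cap\{\ol e+V>0\}\big|\le\frac{C_\tau}M+C\tau^{k/2-1}.
\]
Letting $M\to\infty$ and then $\tau\to0$, we conclude that $\ol e=V=0$ a.e.

Thus $\rho_\eps\to\rho$ and $\eps\nabla\rho_\eps\to0$ in $L^2(Q)$. The other convergences follow from \eqref{bounds}, \eqref{ustrong}, Lemma \ref{lem:p} and \eqref{K}, and they allow us to pass to the limit in \eqref{NSK}. The energy inequality follows by lower semicontinuity.
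\end{proof}

\begin{remark}[Sharp interfaces]
Every $(\rho_0,u_0)$ with $a<\rho_0<b$, $h(\rho_0)\in L^1$ and $u_0\in L^2$ can be reached, with convergence of the energies. It suffices to mollify $\rho_0$ at the scale $\sqrt\eps$. In particular, the two phases may initially occupy arbitrary measurable sets, and the density may take values where $p'<0$.
\end{remark}

\begin{remark}[Pressures without barriers]
Let $h$ be any $C^3$ function, for instance the van der Waals energy. Consider smooth solutions on $[0,T]$ whose densities remain in a fixed compact interval of positive values, as is assumed in \cite[Section 4]{GLT}. We may modify $h$ outside this interval so that Assumption \ref{ass:B} holds. By Proposition \ref{prop:ex}, Theorem \ref{thm:visc} then applies to these solutions.
\end{remark}

\section{Maxwell's rule for the Euler-Korteweg system}\label{sec:max}

We now take $d\le3$ and a constant $\gamma\in\R$, which may be zero. We consider
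\begin{equation}\label{EK}
\rho_t+\div(\rho u)=0,\qquad(\rho u)_t+\div(\rho u\otimes u)=\div S-\gamma\rho\nabla\Delta^{-1}\rho ,
\end{equation}
where $S$ is the stress generated by \eqref{energy},
\[
S=\Big(-p-\tfrac{\eps^2}2(\rho\kappa'+\kappa)|\nabla\rho|^2+\eps^2\div(\rho\kappa\nabla\rho)\Big)\I-\eps^2\kappa\nabla\rho\otimes\nabla\rho .
\]
In this section norms are taken over $\T^d$.

\subsection{Assumptions}

\begin{assumption}[Maxwell states]\label{ass:M}
Let $0\le\rho_1<\rho_2$. Put $I=[0,\infty)$ if $\rho_1=0$, and $I=[\rho_-,\infty)$ with some $0<\rho_-<\rho_1$ otherwise.
\begin{itemize}
\item[(i)] For some constants $\mu_*$ and $p_*$, the function $W(\rho)=h(\rho)-\mu_*\rho+p_*$ belongs to $C^2(I)$, vanishes at $\rho_1$ and $\rho_2$, and is positive elsewhere.
\item[(ii)] $W''(\rho_i)>0$ if $\rho_i>0$, and $W'(0)>0$ if $\rho_1=0$. For large $\rho$, $\rho^2+\rho|W'|\le CW$.
\item[(iii)] $\kappa\in C^1(I\setminus\{0\})$ is bounded away from zero on bounded sets, $\rho|\kappa'|\le C\kappa$, and $0<(\rho+\rho^2)\kappa\le C(1+W)$.
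\end{itemize}
\end{assumption}

Condition (i) is the common tangent form of the equal area rule. It gives $p=p_*+\rho W'-W$, and the convex envelope of $h$ has the constant pressure $p_*$ on $[\rho_1,\rho_2]$. Condition (iii) admits both constant and quantum capillarity. We fix a smooth solution on $[0,T]\times\T^d$ of the Euler equations with Maxwell's pressure, with density in the coexistence region:
\begin{equation}\label{ME}
\brho_t+\div(\brho\baru)=0,\qquad\baru_t+\baru\cdot\nabla\baru=-\gamma\nabla\Delta^{-1}\brho,\qquad\rho_1<\brho<\rho_2 .
\end{equation}

\begin{definition}\label{def:adm}
An admissible solution is a distributional solution of \eqref{EK} with $\rho\in L^\infty(0,T;W^{1,1})$ taking values in $I$, and with $\rho$ and $\rho u$ weakly continuous in time, whose total energy
\[
\cE_\eps(\rho)+\int\tfrac12\rho|u|^2-\tfrac\gamma2|\nabla\Delta^{-1}\rho|^2\,dx
\]
is finite at $t=0$ and does not exceed its initial value for a.e.\ $t$.

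If $\rho_1>0$ we require in addition that $\Omega=\nabla u-\nabla u^T$ be bounded, that $u$ be weakly continuous in time, and that
\begin{equation}\label{bern}
u_t+\Omega u+\nabla\Big(\tfrac12|u|^2+h'+\tfrac{\eps^2}2\kappa'|\nabla\rho|^2-\eps^2\div(\kappa\nabla\rho)+\gamma\Delta^{-1}\rho\Big)=0
\end{equation}
hold in the sense of distributions.
\end{definition}

Smooth solutions with positive density satisfy \eqref{bern}, and for them $\Omega=0$ if this holds initially. For an admissible solution with the same total mass as $\brho$ we set
\begin{gather*}
v=u-\baru,\qquad\phi=\nabla\Delta^{-1}(\rho-\brho),\qquad e=\tfrac12\rho|v|^2+W(\rho)+\tfrac{\eps^2}2\kappa|\nabla\rho|^2,\\
E(t)=\int\big(e+|\phi|^2\big)\,dx+\eps^2,\qquad y(\tau)=E(0)+\int_0^\tau E\,dt .
\end{gather*}
We assume $E(0)\le1$. Constants may depend on $T$, $h$, $\kappa$, $I$, $\gamma$, $(\brho,\baru)$ and, if $\rho_1>0$, on the bound for $\Omega$. They do not depend on $\eps$. For every $\vartheta>0$ we have $\|\nabla\Delta^{-1}\rho\|_{L^2}^2\le\vartheta\|\rho\|_{L^2}^2+C_\vartheta\|\rho\|_{L^1}^2$. Hence the energy inequality gives $E\le C$, and so $y\le C$.

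Let $R=\rho_2+1$. We split $\rho-\brho=r_1+r_2$, where $r_1=\min\{\rho,R\}-\brho$, and we put $\phi_i=\nabla\Delta^{-1}r_i$. By Assumption \ref{ass:M},
\begin{equation}\label{split}
|r_1|+|\phi_1|\le C,\qquad\eps^2\|\nabla r_1\|_{L^2}^2+\|r_2\|_{L^2}^2+\|\phi_2\|_{H^1}^2\le CE .
\end{equation}
It follows that $\|\phi\|_{L^4}^2\le C\|\phi_1\|_{L^2}+CE\le C\sqrt E$. Therefore
\begin{equation}\label{estar}
e_*:=e+(1+\rho)|\phi|^2\qquad\text{satisfies}\qquad\int e_*\,dx\le CE .
\end{equation}

\subsection{The relative energy}

\begin{lemma}[Relative energy inequality]\label{lem:re}
For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{re}
E(\tau)\le Cy(\tau)-\int_0^\tau\!\!\int\rho W'(\rho)\div\baru\,dx\,dt .
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{GLT}, we test the momentum equation with $\baru$ and the continuity equation with $\frac12|\baru|^2-\gamma\Delta^{-1}\brho$. Together with \eqref{ME} and the energy inequality, this gives
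\[
\int\Big(e-\frac\gamma2|\phi|^2\Big)dx\,\Big|_0^\tau\le\int_0^\tau\!\!\int(S+p_*\I-\rho v\otimes v):\nabla\baru+\gamma(\div\phi)\,\baru\cdot\phi\,dx\,dt .
\]
Since $\phi$ is a gradient, $(\div\phi)\phi=\div(\phi\otimes\phi-\frac12|\phi|^2\I)$, and the last term is $O(y)$. The second order part of $S$ contributes $-\eps^2\iint\rho\kappa\nabla\rho\cdot\nabla\div\baru$, which is $O(y)$ because $\rho^2\kappa\le C(1+W)$. The rest of $S+p_*\I$ equals $-\rho W'\I+O(e)$. Finally, by \eqref{estar},
\[
\Big|\frac d{dt}\int\tfrac12|\phi|^2dx\Big|=\Big|\int\rho v\cdot\phi+(\div\phi)\,\baru\cdot\phi\,dx\Big|\le CE .\qedhere
\]
\end{proof}

Near the wells $\rho W'$ is of size $\sqrt W$. So the last term in \eqref{re} cannot be bounded by the relative energy pointwise.

\subsection{Two virial estimates}
We would like to use $\phi$ as a test function, but its gradient need not be bounded. Fix $\tau$, and put $\bar D=\del_t+\baru\cdot\nabla$ and
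\[
L=\log\big(2+1/y(\tau)\big),\qquad Z=L\,y(\tau).
\]

\begin{lemma}[Test field]\label{lem:test}
There is a vector field $\psi$ on $[0,\tau]\times\T^d$, Lipschitz in $t$ and smooth in $x$, such that
\begin{gather}
|\psi|\le C,\qquad|\nabla\psi|+|\bar D\psi|+\eps|\nabla^2\psi|\le CL,\label{t1}\\
\sup_t\|\psi\|_{L^2}^2+\int_0^\tau\!\!\int|\bar D\psi|^2+|\div\psi-r_1|^2+\eps^2|\nabla\div\psi|^2+\eps^2|\nabla\psi|^2\,dx\,dt\le CZ .\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
With $\mathbb Q=\nabla\Delta^{-1}\div$, the continuity equations give $\phi_t=-\mathbb Q(\rho v+\baru\div\phi)$. The field $\div(\baru\otimes\phi-\phi\otimes\baru)$ is solenoidal, and $\baru\cdot\nabla\phi=\nabla(\baru\cdot\phi)-\nabla\baru^T\phi$. Hence
\[
\bar D\phi=-\mathbb Q\big(\rho v+\phi\div\baru-\phi\cdot\nabla\baru\big)-(1-\mathbb Q)\big(\nabla\baru^T\phi\big).
\]
We have $|\rho v|^2\le Ce$ where $\rho\le R$, and $|\rho v|^{4/3}\le Ce$ where $\rho>R$. Thus
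\begin{equation}\label{jj}
\bar D\phi=j_1+j_2,\qquad\|j_1\|_{L^2}^2+\|j_2\|_{L^{4/3}}^{4/3}\le CE .
\end{equation}

Let $X$ be the flow of $\baru$ and $\Phi(t,x)=\phi(t,X(t,x))$. We extend $\Phi$ to $U=(-1,\tau)\times\T^d$ by $\Phi(t)=\Phi(0)$ for $t<0$. For $N\ge1$, let $\mathcal B\subset U$ be the set where the maximal function of $|\Phi|+|\nabla_{t,x}\Phi|$ exceeds $N$. We use \eqref{exp} for $\nabla\phi_1$, and \eqref{split} and \eqref{jj} for the other terms. The maximal inequality then gives
\[
|\mathcal B|\le C\big(\exp(-cN)+N^{-4/3}y(\tau)\big).
\]
We choose $N=C_0L$ with $C_0$ so large that $N^2|\mathcal B|\le CZ$.

By the Lipschitz truncation lemma \cite{AF}, there is $\Phi^N$ with $\|\Phi^N\|_{W^{1,\infty}(U)}\le CN$ and $\Phi^N=\Phi$ a.e.\ outside $\mathcal B$. The first derivatives then also agree a.e.\ outside $\mathcal B$. There $|\del_t\Phi|\le N$, so that $|\del_t\Phi|^2\le(2|j_1|^2+2N^{2/3}|j_2|^{4/3})\circ X$. Hence $\iint_U|\Phi^N|^2+|\del_t\Phi^N|^2\le CZ$. Since the time interval has length at least one, this also bounds $\sup_t\|\Phi^N\|_{L^2}^2$. The field $\psi_0$ defined by $\psi_0(t,X(t,x))=\Phi^N(t,x)$ therefore satisfies $\|\psi_0\|_{W^{1,\infty}}\le CL$ in $(t,x)$, and
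\[
\sup_t\|\psi_0\|_{L^2}^2+\int_0^\tau\!\!\int|\bar D\psi_0|^2+|\div\psi_0-r_1|^2+\eps^2|\nabla\psi_0|^2\,dx\,dt\le CZ .
\]
Here we used $\div\psi_0=r_1+r_2$ outside the image of $\mathcal B$, and $\eps^2\le y$. By interpolation, $\|\psi_0\|_{L^\infty}^{d+2}\le CL^dZ\le C$.

Let $\psi=\eta_\eps*\psi_0$, where $\eta_\eps$ is a mollifier in $x$ at the scale $\eps$. Then $|\bar D\psi-\eta_\eps*\bar D\psi_0|\le C\eps\,\eta_\eps*|\nabla\psi_0|$. Moreover
\[
\div\psi=\eta_\eps*r_1+\eta_\eps*(\div\psi_0-r_1),\qquad\|\eta_\eps*r_1-r_1\|_{L^2}\le\eps\|\nabla r_1\|_{L^2}.
\]
Now \eqref{t1} and \eqref{t2} follow from \eqref{split}.
\end{proof}

\begin{lemma}[Virial estimates]\label{lem:vir}
Let $\pi=\rho W'(\rho)$. If $\rho_1>0$, we also allow $\pi=W'(\rho)$. For every smooth $\zeta$, every $\vartheta>0$ and a.e.\ $\tau$,
\[
\Big|\int_0^\tau\!\!\int\zeta\,r_1\,\pi\,dx\,dt\Big|\le\vartheta E(\tau)+C_{\zeta,\vartheta}\,Z .
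\]
\end{lemma}

\begin{proof}
In both cases $\pi$ is the pressure in an equation of the form
\begin{equation}\label{law}
w_t+\div(w\otimes\baru)+\nabla\pi=\div A+f+\eps\nabla\div q .
\end{equation}
For $\pi=\rho W'$ this follows from \eqref{EK} and \eqref{ME}, with
\begin{gather*}
w=\rho v,\qquad q=\eps\rho\kappa\nabla\rho,\qquad f=-\rho v\cdot\nabla\baru-\gamma\rho\phi,\\
A=\big(W-\tfrac{\eps^2}2(\rho\kappa'+\kappa)|\nabla\rho|^2\big)\I-\eps^2\kappa\nabla\rho\otimes\nabla\rho-\rho v\otimes v .
\end{gather*}
For $\pi=W'$ it follows from \eqref{bern} and \eqref{ME}, with $\bar\Omega=\nabla\baru-\nabla\baru^T$ and
\begin{gather*}
w=v,\qquad q=\eps\kappa\nabla\rho,\qquad f=v\div\baru-v\cdot\nabla\baru-(\Omega-\bar\Omega)v-\gamma\phi,\\
A=-\tfrac12\big(|v|^2+\eps^2\kappa'|\nabla\rho|^2\big)\I .
\end{gather*}
By Assumption \ref{ass:M}, and by $\rho\ge\rho_-$ in the second case,
\begin{equation}\label{sizes}
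|A|\le Ce,\qquad|w|+|\pi|+|q|+|f|\le C\big(\sqrt{e_*}+e_*\big).
\end{equation}

We test \eqref{law} with $\varphi=\zeta\psi$ over $(0,\tau)\times\T^d$:
\begin{align*}
\iint\zeta r_1\pi=\int w\cdot\varphi\,dx\,\Big|_0^\tau+\iint A:\nabla\varphi
&-\iint\big(w\cdot\bar D\varphi+f\cdot\varphi+\eps q\cdot\nabla\div\varphi\big)\\
&-\iint\pi\big(\nabla\zeta\cdot\psi+\zeta(\div\psi-r_1)\big).
\end{align*}
The integral containing $A$ is at most $CLy=CZ$. In the last two integrals each term is a product of two factors. The first is bounded by $C(\sqrt{e_*}+e_*)$. By Lemma \ref{lem:test}, the second is bounded by $CL$, and its square has integral at most $CZ$. By \eqref{estar}, these terms contribute at most $C\sqrt{yZ}+CLy\le CZ$.

For the boundary terms we use $|w|\le C\rho|v|$ and
\[
\int\rho|v||\psi|\,dx\le\vartheta'\int\rho|v|^2dx+C_{\vartheta'}\big(R\|\psi\|_{L^2}^2+\|r_2\|_{L^2}\|\psi\|_{L^4}^2\big).
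\]
Since $\|\psi\|_{L^4}^4\le CZ$, Young's inequality and \eqref{split} bound these terms by $\vartheta E(\tau)+C_\vartheta Z$.
\end{proof}

\subsection{Stability of mixtures}

\begin{theorem}[Maxwell's rule]\label{thm:max}
Let $d\le3$, let Assumption \ref{ass:M} hold, and let $(\brho,\baru)$ be a smooth solution of \eqref{ME} on $[0,T]\times\T^d$. There are $C,\theta>0$, independent of $\eps$, such that every admissible solution of \eqref{EK} with $\int\rho\,dx=\int\brho\,dx$ and $E(0)\le1$ satisfies
\[
E(t)\le C\,E(0)^\theta\qquad\text{for a.e.\ }t\in(0,T).
\]
If $\rho_1>0$, the constants depend on $\rho_-$ and on the bound for $\Omega$.

In particular, if $E(0)\to0$ along a family of solutions for which these bounds are uniform, then
\[
\rho\rightharpoonup\brho\ \text{ in }L^2(Q),\qquad\sqrt\rho\,(u-\baru)\to0\ \text{ in }L^\infty L^2,\qquad p(\rho)\to p_*\ \text{ in }L^\infty L^1 .
\]
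\end{theorem}

\begin{proof}
The function $P=(\brho-\rho_1)(\rho_2-\brho)$ is smooth and positive, and
\[
P\rho=\brho\,(\rho-\brho)\rho-\rho_1\rho_2(\rho-\brho)-\brho\,(\rho-\rho_1)(\rho-\rho_2).
\]
For $\rho\le R$ we have $|(\rho-\rho_1)(\rho-\rho_2)W'|\le CW$, and for $\rho>R$ we have $\rho|W'|\le CW$. Hence, for all $\rho\in I$,
\[
\rho W'=\frac{\brho}{P}\,r_1\,\rho W'-\frac{\rho_1\rho_2}{P}\,r_1W'+O(W).
\]
The second term is absent when $\rho_1=0$. We insert this into \eqref{re} and apply Lemma \ref{lem:vir} with $\vartheta=\frac14$, once for $\zeta=\brho P^{-1}\div\baru$ and once for $\zeta=\rho_1\rho_2P^{-1}\div\baru$. The result is
\[
y'(\tau)=E(\tau)\le C\,y(\tau)\log\big(2+1/y(\tau)\big).
\]
Since $y\le C$, integration gives $y\le CE(0)^{\exp(-CT)}$. The same inequality gives $E\le C\sqrt y$, which proves the estimate. The convergences follow from it, because $\rho$ is bounded in $L^\infty L^2$ and $|p-p_*|\le C(\sqrt W+W)$.
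\end{proof}

\begin{remark}[Initial data]\label{rem:data}
Every solution of \eqref{ME} has approximating data with $E(0)=O(\eps^{2/3})$. Take $u_0=\baru(0)$ and divide $\T^d$ into cubes of side $\ell\sim\eps^{1/3}$. In each cube let $\rho_0=\rho_2$ on a smaller concentric cube and $\rho_0=\rho_1$ outside, with a layer of width $\eps$ across which $\sqrt{\rho_0}$ varies smoothly. Choose the inner cube so that $\rho_0$ and $\brho(0)$ have the same mean on the outer one. Then $\int e\,dx=O(\eps/\ell)$, and $\|\phi\|_{L^2}=O(\ell)$ by Poincar\'e's inequality.
\end{remark}

\begin{remark}[The cubic-quintic Schr\"odinger equation]
For $h=\rho^3-2\rho^2$ and $\kappa=1/(4\rho)$, Assumption \ref{ass:M} holds with $W=\rho(1-\rho)^2$, $\rho_1=0$ and $\rho_2=1$. For $d\le2$, the equation
\[
i\eps\Psi_t=-\tfrac{\eps^2}2\Delta\Psi+\big(3|\Psi|^4-4|\Psi|^2\big)\Psi
\]
has global solutions for smooth data \cite{Bou}. Their Madelung transforms are weak solutions of \eqref{EK} with $\gamma=0$ that conserve the energy \cite{AM}. Take $\Psi(0)=\sqrt{\rho_0}\exp(i\varphi_0/\eps)$, with $\rho_0$ as in Remark \ref{rem:data} and $\baru(0)=\nabla\varphi_0$. Then Theorem \ref{thm:max} identifies the semiclassical limit without any hypothesis on $\Psi$. This includes mean densities $0<\brho<\frac23$, at which the Euler system with the pressure $p$ is not hyperbolic.
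\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:ex}}\label{app}

We use a Galerkin scheme for the density and the momentum, which admits both $\rho u$ and $\nabla\rho$ as test functions. Let $X_N$ be the space of real trigonometric polynomials of degree at most $N$ in each variable. The orthogonal projections $P_N$ onto $X_N$ are uniformly bounded on $L^s(\T^d)$ for $1<s<\infty$. We look for $\rho\in X_N$ with $a<\rho<b$ and $m\in X_N^d$ such that, with $u=m/\rho$,
\begin{equation}\label{gal}
\rho_t+\div m=0,\qquad P_N\Big(u_t+u\cdot\nabla u+\nabla\big(h'(\rho)-\eps^2\Delta\rho\big)-\rho^{-1}\cL u\Big)=0 .
\end{equation}
The map $m\mapsto P_N(m/\rho)$ is positive definite, so \eqref{gal} is an ordinary differential equation. As initial data we take the Fej\'er mean of $\rho_0$ and $P_N(\rho_0u_0)$. Since $h+C\rho^2$ is convex, Jensen's inequality and Fatou's lemma show that the initial energies converge to that of $(\rho_0,u_0)$.

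\emph{Estimates.} Testing \eqref{gal} with $m$ gives \eqref{EI} as an equality. A trigonometric polynomial with values in $[a,b]$ that touches $a$ or $b$ has $\int\sd^{-k}dx=\infty$, because $k>d$. By Fatou's lemma the solution therefore stays in a compact subset of the domain of \eqref{gal}, and it is global. Testing with $\nabla\rho$ gives
\begin{equation}\label{BD}
\frac d{dt}\int u\cdot\nabla\rho\,dx+\int h''|\nabla\rho|^2+\eps^2|\Delta\rho|^2\,dx=\int\rho\,\del_iu_j\,\del_ju_i-\nu\div u\,\Delta\log\rho\,dx .
\end{equation}
By \eqref{GN} and $a<\rho<b$, we have $\|\Delta\log\rho\|_{L^2}\le C\|\Delta\rho\|_{L^2}$. We multiply \eqref{BD} by $\eps^2$ and use the energy bound and the lower bound on $h''$. This yields
\begin{equation}\label{BD2}
\iint_Q\eps^4|\Delta\rho|^2+\eps^2\sd^{-k-2}|\nabla\rho|^2\le C(T,E_0).
\end{equation}
The same calculation applies to smooth solutions of \eqref{NSK}, which proves the last assertion of the proposition.

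\emph{Compactness.} Now fix $\eps$ and denote the solution of \eqref{gal} by $(\rho_N,u_N)$. By \eqref{EI} and \eqref{BD2}, $\sd(\rho_N)^{-k/2}$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q)$. Hence $h'(\rho_N)$ and $p(\rho_N)$ are bounded in $L^s(Q)$ with
\[
s=\frac{5k}{3(k+1)}>\frac43 .
\]
Further, $\del_t\rho_N$ is bounded in $L^2L^{3/2}$, $\del_tP_Nu_N$ is bounded in $L^1H^{-3}$, and $(1-P_N)u_N\to0$ in $L^2H^{1/2}\subset L^2L^3$. By the Aubin-Lions lemma, a subsequence satisfies $\rho_N\to\rho$ in $L^2H^1$ and a.e., and $u_N\to u$ in $L^2(Q)$. The inequalities \eqref{EI} and \eqref{H2} persist in the limit. In particular $a<\rho<b$ a.e., and $p(\rho_N)\to p(\rho)$ in $L^1(Q)$.

\emph{The momentum equation.} Let $\varphi$ be smooth and vanish near $t=T$. We test \eqref{gal} with $\rho_N\varphi-\xi_N$, where $\xi_N=(1-P_N)(\rho_N\varphi)$. The part $\rho_N\varphi$ produces the weak form of the momentum equation in \eqref{NSK}, and the convergences above allow us to pass to the limit in it.

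The sequence $\xi_N$ is bounded in $L^\infty H^1\cap L^4W^{1,4}$ and tends to zero in $L^\infty L^2\cap L^2H^1$. Hence $\xi_N\to0$ in $L^5(Q)$, and $\nabla\xi_N\to0$ in $L^q(Q)$ for every $q<4$. Recall that $u_N\cdot\nabla u_N$ is bounded in $L^{5/4}$, $h'(\rho_N)$ in $L^s$, $\Delta\rho_N$ and $\nabla u_N$ in $L^2$, and $\nabla\rho_N$ in $L^4$. So the convective, pressure, capillary and viscous terms containing $\xi_N$ tend to zero. Finally,
\[
\iint\del_tu_N\cdot\xi_N=-\int u_N\cdot\xi_N\,dx\,\Big|_{t=0}-\iint(1-P_N)u_N\cdot\del_t(\rho_N\varphi)\to0 .
\]
A diagonal argument as $T\to\infty$ completes the proof.\qed

\end{document}
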